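# A short proof that amenable permutation modules come from amenable actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartholdi proved that a $G$-set $X$ is amenable if and only if its linear span $\mathbb KX$, over any field $\mathbb K$, is an amenable $\mathbb KG$-module. We prove the difficult direction by an induction that deletes one point at a time from the support of a subspace. This replaces the constructions of earlier proofs: Steiner points, random orders and density filtrations.

## 1. Introduction

Let $G$ be a group, $X$ a right $G$-set and $\mathbb K$ a field. We make no assumption of countability, finite generation, transitivity or freeness.

The $G$-set $X$ is *amenable* if there is a $G$-invariant finitely additive probability measure defined on all subsets of $X$. A right $\mathbb KG$-module $M$ is *amenable* if, for every $\varepsilon>0$ and every finite-dimensional subspace $S\le \mathbb KG$, there is a nonzero finite-dimensional subspace $F\le M$ with
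$$
\dim\big((F+Fs)/F\big)<\varepsilon\dim F\qquad\text{for all }s\in S.
$$

**Theorem** (Bartholdi [1]). *$X$ is amenable if and only if $\mathbb KX$ is amenable. In particular, $G$ is amenable if and only if $\mathbb KG$ is amenable.*

### Previous proofs

The difficulty is to pass from $\mathbb KX$ to $X$. Elek [5] did this for $X=G$ and $\mathbb K=\mathbb C$. I know of three proofs of the full theorem. Each amounts to attaching to every finite-dimensional $F\le\mathbb KX$ a weight $m_F\colon X\to[0,1]$ such that
$$
\sum_x m_F(x)=\dim F,\qquad E\le F\ \Rightarrow\ m_E\le m_F,\qquad m_{Fg}=m_F\,g. \tag{$*$}
$$
An almost invariant subspace then gives an almost invariant weight, and hence amenability of $X$.

* Bartholdi [1] takes for $m_F$ the Steiner point of the matroid base polytope of $F$.
* Gromov [7, §3.6] takes the set of leading positions of vectors of $F$ with respect to a total order on $X$, and averages its indicator function over all orders. See [2, §10.3] for an exposition. This is the simplest earlier proof that I know.
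* Bartholdi [4], in a 2026 generalization to Hopf algebras, constructs the level sets of a weight as a Harder–Narasimhan filtration.

### What is new

The new contribution is a direct induction proving the inequality in §2. That inequality bounds the average overlap of a subspace with its translates by the norm of a random walk operator, and the theorem follows at once by Kesten's criterion.

The induction constructs no weight $m_F$, and none of its choices needs to be monotone or equivariant. It uses two facts: some term of an average is at most the average, and one linear equation lowers dimension by at most one.

### Notation and classical criteria

View $\mathbb KX$ as the space of finitely supported functions $X\to\mathbb K$, with the action $(vg)(xg)=v(x)$. The same formula defines an isometric action on the real Hilbert space $\ell^2(X)$.

An *average* is a finite convex combination $P=\sum_g p(g)\,g\in\mathbb RG$. We write $\|P\|$ for the norm of the operator $f\mapsto fP$ on $\ell^2(X)$, so $\|P\|\le1$. Each power $P^n$ is again an average, and $\|P^n\|\le\|P\|^n$.

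We use one half of each of two classical criteria. Neither involves $\mathbb K$.

* **Følner** ([6]; [9] for actions). If $X$ is amenable, then for every finite $T\subseteq G$ and every $\varepsilon>0$ there is a nonempty finite $A\subseteq X$ with $|AT\setminus A|<\varepsilon|A|$.
* **Kesten** ([8]; see [2] for actions). If $X$ is not amenable, then $\|P\|<1$ for some average $P$.

Følner's criterion is needed only for the easy direction, exactly as in [1]. The statement from Kesten's criterion is its elementary half. Its standard proof is recalled in the appendix, so the difficult direction is proved here from the definitions.

## 2. The proof

**Lemma.** *For every average $P=\sum_g p(g)\,g$ and every finite-dimensional subspace $F\le\mathbb KX$,*
$$
\sum_g p(g)\dim(F\cap Fg)\ \le\ 2\|P\|\dim F.
$$

*Proof.* We use induction on $\dim F$, the case $F=0$ being trivial. Let $F\neq0$, and let $A$ be the finite nonempty set of points at which some vector of $F$ is nonzero. For $x\in A$ put
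$$
d(x)=\sum_g p(g)\big(\mathbf 1_{Ag}(x)+\mathbf 1_A(xg)\big).
$$
Then
$$
\sum_{x\in A}d(x)=2\sum_g p(g)\,|A\cap Ag|=2\langle \mathbf 1_A,\mathbf 1_AP\rangle\le 2\|P\|\,|A|,
$$
so we can fix $x\in A$ with $d(x)\le2\|P\|$.

The subspace $E=\{v\in F: v(x)=0\}$ has dimension $\dim F-1$, and
$$
E\cap Eg=\{v\in F\cap Fg:\ v(x)=0,\ v(xg)=0\}.
$$
Vectors of $F\cap Fg$ vanish outside $A\cap Ag$. So the first equation holds automatically unless $x\in Ag$, and the second holds automatically unless $xg\in A$. Therefore
$$
\dim(F\cap Fg)\le\dim(E\cap Eg)+\mathbf 1_{Ag}(x)+\mathbf 1_A(xg).
$$
Averaging over $g$ and applying the induction hypothesis to $E$ gives
$$
\sum_g p(g)\dim(F\cap Fg)\le 2\|P\|\dim E+d(x)\le2\|P\|\dim F.\qquad\blacksquare
$$

*Proof of the Theorem.* Suppose that $X$ is not amenable. By Kesten's criterion some average $P$ has $\|P\|<1$. Replacing $P$ by a power, we may assume $\|P\|\le\frac14$. Let $T\subseteq G$ be the finite support of $P$.

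By the Lemma, for every finite-dimensional $F\le\mathbb KX$ there is $g\in T$ with $\dim(F\cap Fg)\le\frac12\dim F$. For this $g$,
$$
\dim\big((F+Fg)/F\big)=\dim F-\dim(F\cap Fg)\ge\tfrac12\dim F.
$$
So $\mathbb KX$ fails the definition of amenability with $S=\mathbb KT$ and $\varepsilon=\frac12$.

Conversely, suppose that $X$ is amenable, and let $S$ and $\varepsilon$ be given. Choose a finite $T\subseteq G$ with $S\le\mathbb KT$, take $A$ from Følner's criterion, and put $F=\mathbb KA$. For $s\in S$ we have $F+Fs\le\mathbb K(A\cup AT)$, so
$$
\dim\big((F+Fs)/F\big)\le|AT\setminus A|<\varepsilon\dim F.\qquad\blacksquare
$$

## 3. Comparison and credit

**Comparison with the random-order proof.** Leading positions for a fixed order do not commute with translation. Gromov's proof repairs this with an invariant probability measure on the orders of $X$. One then checks the three properties $(*)$ for the averaged leading sets, deduces an $\ell^1$ bound on $m_F-m_Fg$, and applies the $\ell^1$ criterion for amenability.

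Here the problem of equivariance does not arise. When we delete $x$ from the support of $F$, we delete $xg$ from the support of $Fg$, and a single point $x$ serves for all $g$. We use the $\ell^2$ criterion in place of the $\ell^1$ criterion. The deletion costs a factor $2$, which is absorbed by taking a power of $P$.

The weight constructions also give information beyond the Theorem. They can round a Følner subspace to a Følner set with no loss in the Følner ratio (see [4]). The present argument does not give that refinement.

**Sources of the ideas.** Repeatedly deleting a vertex whose degree is bounded by an eigenvalue is the idea behind Wilf's bound on the chromatic number [10]. The principle that a fixed positive average overlap suffices for amenability goes back to Følner [6].

The closest argument I know is Bartholdi's converse to Myhill's theorem [3]. It also amplifies non-amenability by taking powers, and it also selects a point of a support by averaging. Combining these steps with a lemma on cycles of permutations and with generic matrices over an extension field, it yields, for non-amenable $G$, an embedding of a free $\mathbb KG$-module of finite rank in one of smaller rank. This gives another route to the case $X=G$. Induction on the subspace makes those additional constructions unnecessary for our purpose.

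## Appendix: the elementary half of Kesten's criterion

Suppose that $\|P\|=1$ for every average $P$. We show that $X$ is amenable.

Let $\varepsilon>0$, let $T\subseteq G$ be finite with $1\in T$, and let $P$ be the uniform average over $T$. For every unit vector $f\in\ell^2(X)$,
$$
\frac1{|T|^2}\sum_{g,h\in T}\|fg-fh\|^2=2-2\|fP\|^2.
$$
The right side can be made arbitrarily small, so some unit vector $f$ satisfies $\|fg-f\|<\varepsilon$ for all $g\in T$.

Define a probability measure on $X$ by $\mu_{T,\varepsilon}(B)=\|f\,\mathbf 1_B\|^2$. For $g\in T$ and $B\subseteq X$,
$$
|\mu_{T,\varepsilon}(Bg)-\mu_{T,\varepsilon}(B)|
=\Big|\,\|f\,\mathbf 1_{Bg}\|^2-\|(fg)\,\mathbf 1_{Bg}\|^2\Big|
\le2\|f-fg\|<2\varepsilon.
$$
As $T$ increases and $\varepsilon\to0$, the net $(\mu_{T,\varepsilon})$ has a cluster point in the compact space $[0,1]^{2^X}$. Any such cluster point is a $G$-invariant finitely additive probability measure on $X$. $\blacksquare$
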